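\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{question}{Question}[section]

\newcommand{\bt}{\bar t'_2}
\newcommand{\bF}{\mathbb F_2}
\newcommand{\w}[1]{\texttt{#1}}

\title{\large\bf GENUS TWO KNOT DIAGRAMS AND LINEAR ALGEBRA MODULO 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof, by hand, of Stoimenow's theorem that the prime knot
diagrams of genus two come from 24 generators. The crossings of such a
diagram are vectors in a symplectic space of dimension 4 over $\bF$.
Planarity imposes an identity on these vectors, and solving it leads to the
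list. No census of knots and no prior bound on the crossing number is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Seifert's algorithm assigns a spanning surface to each knot diagram, and the
genus of this surface is called the genus of the diagram. Lengthening an
antiparallel twist does not change it. Stoimenow \cite{St1} and Brittenham
\cite{Br} found that, up to such twisting, flypes and crossing changes, the
reduced diagrams of a fixed genus come from finitely many \emph{generators}.
For genus one these are the trefoil and the figure eight knot. The main
theorem of \cite{St2} lists the 24 prime generators of genus two.

The proof in \cite{St2} starts from a bound of 18 crossings, obtained in
\cite{STV} by means of Wicks forms. The generators are then found by a
computer search through the alternating knots of at most 15 crossings, where
the flyping theorem \cite{MT} allows one to test a single diagram of each
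knot. Separate lemmas on clasps and smoothings exclude the higher crossing
numbers. Two other ways to compile generators, from maximal Wicks forms and
from trivalent graphs, are described in \cite{STV,St4} and compared in
\cite[\S1.4]{St3}. They too are computer enumerations. We know of no earlier
derivation of the list by hand.

Here the list is derived from Rosenstiehl's condition on the Gau\ss{} word of
a plane curve \cite{Ro}, in the matrix form given by Shtylla, Traldi and
Zulli \cite{STZ}. We combine it with the fact, due to Moran \cite{Mo}, that
the matrix in question has rank twice the genus. Both facts are reproved
below. The new step is to solve the condition in rank 4. Two general theorems
are quoted, neither of which concerns the genus: one describes the chord
diagrams with a given intersection graph, and the other says that a prime
curve is determined by its chord diagram. They enter only after the 24 cases
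have been found.

In \S\ref{S2} we state the theorem. In \S\ref{S3} we turn crossings into
vectors and reduce the problem to generators. In \S\ref{S4} we determine the
intersection graphs of the generators. In \S\ref{S5} we show that each of
these graphs belongs to only one knot, which finishes the proof. A question
is raised in \S\ref{S6}.

\subsection*{Notation.}

Diagrams are oriented knot diagrams on $S^2$. A \emph{shadow} is a diagram
without its over/under information. We write $c(D)$ for the number of
crossings and $n(D)$ for the number of Seifert circles. Thus $D$ has $c(D)+2$
regions, and its genus is $g(D)=(c(D)-n(D)+1)/2$.

The \emph{Gau\ss{} word} lists the crossings in the order in which the curve
passes them. We consider it up to rotation, reversal and renaming of letters.
Writing it around a circle and joining equal letters gives a chord diagram.
Two crossings are \emph{linked} if their chords cross. The \emph{intersection
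graph} has the crossings as vertices and the linked pairs as edges. The
reverse of a word $X$ is $X^{-1}$. All linear algebra is over $\bF$.

\section{The generators of genus 2}\label{S2}

We use the terminology of \cite{St2}. A diagram is \emph{prime} if no circle
meeting it transversely in two points has crossings on both sides.

\begin{defi}
Let a diagram be a closed chain of a crossing $i$ and two tangles $P$ and
$Q$, each of the three joined to the next by two strands. A \emph{flype}
turns $P$ over, so that $i$ moves to the other side of $P$. It is of
\emph{type B} if one of the two strands between $i$ and $P$ runs towards $i$
and the other away from it.

A \emph{$\bt$ move} replaces a crossing by a twist of three crossings between
two antiparallel strands.
\end{defi}

\begin{theo}[Stoimenow {\cite[theorem 2.1]{St2}}]\label{main}
Let $D$ be a prime knot diagram with $g(D)=2$. After suitable type B flypes,
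$D$ arises by $\bt$ moves and crossing changes from an alternating diagram of
one of the 24 knots in table \ref{tab}.
\end{theo}

The names and Dowker codes in the table are those of \cite{St2}. The last
column only rewrites the code as a word: the $k$-th entry of the code is the
position carrying the same letter as position $2k-1$. A small letter and its
capital denote two different crossings. The choice of the letters and the
division into seven families are explained in \S\ref{S4}.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|l|l}
family & knot & Dowker code & Gau\ss{} word\\ \hline
I   & $5_1$       & 6 8 10 2 4 & \w{abcdeabcde}\\
    & $7_5$       & 4 10 12 14 2 8 6 & \w{pabpcdePabPcde}\\
    & $9_{23}$    & 4 10 12 16 2 8 18 6 14 & \w{pabpcdePabPcsSdeSs}\\
    & $9_{38}$    & 6 10 14 18 4 16 2 8 12 & \w{paqQbpPcQqdeabcdeP}\\
    & $11_{123}$  & 4 10 14 20 2 8 18 22 6 12 16
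                  & \w{pabpcdePabPrRcsSdRreSs}\\
    & $11_{329}$  & 6 12 18 22 14 4 20 8 2 10 16
                  & \w{paqQbpPrRcQqdRreabcdeP}\\
    & $13_{4233}$ & 6 12 22 26 16 4 20 24 8 14 2 10 18
                  & \w{paqQbpPrRcQqsSdRreSsabcdeP}\\ \hline
II  & $8_{15}$    & 4 8 12 2 14 6 16 10 & \w{abcapPbcyzPpxyzx}\\
    & $10_{101}$  & 4 10 14 18 2 16 6 20 8 12 & \w{xyzxpPqQyzbcPpabQqca}\\
    & $10_{120}$  & 6 10 18 12 4 16 20 8 2 14 & \w{bapPcbyzPpxyrRzxacRr}\\
    & $12_{1097}$ & 6 12 20 14 22 4 18 24 8 2 10 16
                  & \w{bapPcbyzqQPpxyrRzxacQqRr}\\ \hline
III & $7_6$       & 4 8 12 2 14 6 10 & \w{xyzxpPyzeEPpEe}\\
    & $9_{25}$    & 4 8 12 2 16 6 18 10 14 & \w{xyzxpPyzeEPpfFEeFf}\\
    & $9_{39}$    & 6 10 14 18 16 2 8 4 12 & \w{epPqQeEyzPpxyQqzxE}\\
    & $11_{148}$  & 4 10 16 20 12 2 18 6 22 8 14
                  & \w{feEfpPqQFEeFyzPpxyQqzx}\\ \hline
IV  & $6_2$       & 4 8 10 12 2 6 & \w{feEfpqrEepqr}\\
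    & $8_{14}$    & 4 8 10 14 2 16 6 12 & \w{feEfpqrEepxXqrXx}\\
    & $10_{97}$   & 4 8 12 18 2 16 20 6 10 14
                  & \w{feEfprqEeyYpxXrYyqXx}\\ \hline
V   & $6_3$       & 4 8 10 2 12 6 & \w{cabcxyabzxyz}\\ \hline
VI  & $7_7$       & 4 8 10 12 2 14 6 & \w{yaAyzbBAazxBbx}\\
    & $9_{41}$    & 6 10 14 12 16 2 18 4 8
                  & \w{zaAbBzycCAayxBbCcx}\\ \hline
VII & $8_{12}$    & 4 8 14 10 2 16 6 12 & \w{ayYacCAYyAxXCcXx}\\
    & $10_{58}$   & 4 8 14 10 2 18 6 20 12 16 & \w{ayYacCAYyAxXCcbBXxBb}\\
    & $12_{1202}$ & 6 20 10 24 14 4 18 8 22 12 2 16
                  & \w{azZyYaAcCYyxXCcbBXxZzBbA}
\end{tabular}
\caption{The 24 generating knots.}\label{tab}
\end{table}

\section{Crossings as vectors}\label{S3}

Colour the regions of a shadow $D$ black and white like a checkerboard. The
graph $G_+$ has a vertex in each black region and an edge through each
crossing, and $G_-$ is formed in the same way from the white regions. Both
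graphs are connected. Their cycle spaces $Z_+$ and $Z_-$ lie in the space
$\bF^{c(D)}$ with the crossings as basis, and
\[
\dim Z_++\dim Z_-=2c(D)-(c(D)+2)+2=c(D).
\]

At each crossing, \emph{mark} the corner between the two incoming ends and
the corner between the two outgoing ends. These corners are opposite, and we
give the crossing their colour. Let $\Gamma$ be the plane graph with a vertex
in each region, in which each crossing is an edge through its marked corners.
So $\Gamma$ consists of the black crossings in $G_+$ and the white crossings
in $G_-$. Let $L$ be the adjacency matrix of the intersection graph, and $E$
the diagonal matrix with entries $1$ at the black crossings and $0$ at the
white ones.

The first assertion below is Rosenstiehl's condition. We prove it by the
classical argument with left-right walks; compare \cite[chapter 17]{GR}.

\begin{lemma}\label{matrix}
We have $L^2=L+EL+LE$. The kernel of $L$ is the cycle space of $\Gamma$, and
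the rank of $L$ is $2g(D)$.
\end{lemma}

\begin{proof}
Follow the curve from a crossing $i$ until it first returns to $i$. The black
regions alongside this loop form a walk in $G_+$, and the white ones a walk
in $G_-$. Each walk uses an edge whenever the loop passes the corresponding
crossing, so modulo 2 its edge set is $Li$. The two ends of the loop enclose
an unmarked corner at $i$. Hence the walk of that colour is closed, and the
other walk is closed by adding the edge $i$. Whichever colour $i$ has, this
says that
\[
(L+E)i\in Z_+\qquad\text{and}\qquad i+(L+E)i\in Z_- .
\]
Thus $Z_++Z_-=\bF^{c(D)}$, the sum is direct by the dimension count, and
$L+E$ is the projection onto $Z_+$ along $Z_-$. Expanding $(L+E)^2=L+E$ gives
the identity.

Next, $L\xi=0$ means that this projection sends $\xi$ to $E\xi$, that is,
$E\xi\in Z_+$ and $\xi+E\xi\in Z_-$. This is the condition for $\xi$ to lie
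in the cycle space of $\Gamma$. So the rank of $L$ is the number of vertices
of $\Gamma$ minus its number of components. Seifert smoothing merges the
marked corners, so these components correspond to the $n(D)+1$ parts into
which the Seifert circles cut $S^2$. The rank is therefore
$(c(D)+2)-(n(D)+1)=2g(D)$.
\end{proof}

Put $V=\bF^{c(D)}/\ker L$. This space has dimension $2g(D)$, and $L$ induces
on it a non-degenerate form $u\cdot v$ with $u\cdot u=0$. Each crossing gives
a vector of $V$. These vectors span $V$, and two crossings are linked exactly
when their product is $1$.

By the lemma, we may identify the vector of a crossing with the formal sum of
its two end vertices in $\Gamma$. Consequently
\[
V=V_+\oplus V_- ,
\]
where $V_+$ is spanned by the black crossings and $V_-$ by the white ones.
The sum need not be orthogonal. We write $u=u_++u_-$ accordingly.

\begin{defi}
A \emph{generator} is a shadow whose intersection graph is connected, and in
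which no three crossings have the same vector.
\end{defi}

The next lemma is the reduction of \cite{St1}, expressed in these terms.

\begin{lemma}\label{reduce}
Type B flypes preserve the intersection graph. After suitable type B flypes,
a prime shadow $D$ of genus 2 arises by $\bt$ moves from a generator of
genus 2.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the words of the two strands of the flyped tangle.
Depending on how they connect its ends, the flype is
$iXiUYW\leftrightarrow XUiYiW$ or $iXUYiW\leftrightarrow XiUiYW$. Since $XY$
and $UW$ have no common letter, the linked pairs stay the same.

The intersection graph of $D$ is connected. Otherwise, fix one component.
Every other chord has both ends in one gap between consecutive chord ends of
this component. A non-empty gap is thus an arc of the curve that crosses only
itself, contrary to primeness. In particular no crossing has the vector $0$.

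Let $i_1,\dots,i_k$, with $k\ge2$, be all the crossings with a given vector.
They are parallel edges of $\Gamma$, and these edges cut $S^2$ into $k$
discs. So, with suitable numbering, $D$ is a closed chain
$i_1,P_1,\dots,i_k,P_k$ of crossings and tangles. Since the edges pass
through the marked corners, the two strands of the chain are antiparallel.
Flype $i_2$ past $P_1$, then $i_3$ past $P_1$ and $P_2$, and so on. These
type B flypes collect $i_1,\dots,i_k$ in one antiparallel twist. A twist
collected earlier lies within one $P_m$ and survives. So we can do this for
all vectors in turn.

Now shorten each twist to one or two crossings by inverse $\bt$ moves. This
only removes repeated rows and columns from $L$. The rank remains 4, the
graph remains connected, and different rows remain different. The result is a
generator of genus 2.
\end{proof}

\section{Classifying the intersection graphs}\label{S4}

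Let $D$ be a generator of genus 2, so that $\dim V=4$ and no crossing has the
vector $0$. Call a vector \emph{single} or \emph{double} if it belongs to
exactly one or exactly two crossings, and let $H$ be the set of single
vectors. The intersection graph is determined by the form on $V$ together
with the single and the double vectors.

By lemma \ref{matrix}, the entry $(L^2)_{ij}=\sum_k(i\cdot k)(k\cdot j)$
equals $i\cdot j$ if the crossings $i$ and $j$ have the same colour, and $0$
otherwise. Double vectors cancel in the sum. By bilinearity,
\begin{equation}\label{key}
\sum_{h\in H}(u\cdot h)(h\cdot v)\;=\;u_+\cdot v_+\,+\,u_-\cdot v_-
\qquad\text{for all } u,v\in V .
\end{equation}
Setting $u=v$ gives $\sum_{h\in H}u\cdot h=0$ for all $u$. So each crossing
is linked with an even number of others, as Gau\ss{} observed, and
$\sum_{h\in H}h=0$. Since $V=V_+\oplus V_-$,
\begin{equation}\label{sum}
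\text{the single vectors of each colour add up to $0$.}
\end{equation}

\begin{prop}\label{graphs}
Every generator of genus 2 has the same intersection graph as one of the 24
words in table \ref{tab}.
\end{prop}

\begin{proof}
Exchanging the colours if necessary, assume $\dim V_+\ge\dim V_-$.

\medskip\noindent
\textbf{Case 1: $\dim V_+=4$.} All crossings are black. The graph $G_+$ is
then part of $\Gamma$, and being connected, it has five vertices. We regard
the vectors of the crossings as edges of the complete graph $K_5$ on these
vertices. Not all ten edges occur, because $G_+$ is planar. Equation
\eqref{key} becomes
\begin{equation}\label{special}
u=\sum_{h\in H}(u\cdot h)\,h\qquad\text{for all }u\in V.
\end{equation}
So $H$ spans $V$, and is a connected simple graph on the five vertices. By
\eqref{sum} its degrees are 2 or 4. Three vertices of degree 4 would force
$H=K_5$. If there are exactly two, then $H$ consists of the seven edges at
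these two. Choose two of the other three vertices. The sum of their
coefficients is a non-zero linear function on $V$, and so is the product with
some $u\ne0$. The edges of $H$ on which it is $1$ form a 4-cycle, so
\eqref{special} gives $u=0$, a contradiction.

Hence $H$ is a pentagon, or two triangles with a common vertex. By
\eqref{special}, an edge $h\in H$ and the edges of $H$ linked with it add up
to $0$, and so form a union of cycles. Also, $h$ cannot be linked with all
three sides of a triangle, whose sum is $0$. So two different edges of $H$
are linked exactly when they lie on the same cycle. This determines the form.

\begin{itemize}
\item[I.] $H$ is a pentagon with consecutive sides $a,b,c,d,e$. The double
vectors form a proper subset of the five diagonals $p=a+b$, $q=b+c$, $r=c+d$,
$s=d+e$ and $e+a$. Up to rotation there are \textbf{seven} choices:
$\varnothing$, $p$, $ps$, $pq$, $prs$, $pqr$, $pqrs$.

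\item[II.] $H$ consists of the triangles $a,b,c$ and $x,y,z$, with $a,b,x,y$
at the common vertex. The other edges $p=a+x$, $q=b+x$, $r=b+y$ and $a+y$
form a 4-cycle, all of whose symmetries come from symmetries of $H$. Not all
four occur, but at least one does, since the intersection graph is connected.
This leaves \textbf{four} choices of double vectors: $p$, $pq$, $pr$, $pqr$.
\end{itemize}

\noindent
\textbf{Case 2: $\dim V_+=3$.} Here $V_-=\{0,e\}$, and $e$ is double by
\eqref{sum}. Write the hyperplane $V_+$ as $f^\perp$. Then $f\in V_+$ and
$e\cdot f=1$. The orthogonal complement of $e$ and $f$ is a non-degenerate
plane $\{0,x,y,z\}$, so $x,y,z$ have pairwise products $1$. The non-zero
vectors of $V_+$ are
\[
x,\quad y,\quad z,\quad f,\quad p=x+f,\quad q=y+f,\quad r=z+f .
\]
For $u=e$ the right side of \eqref{key} vanishes, so the single vectors among
$f,p,q,r$ add up to $0$. Thus none or all of these four are single. For $u=x$
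the right side is $x\cdot v$, so the single vectors among $y,z,q,r$ add up to
$x$. Now $y+z=q+r=x$. Hence both $y$ and $z$ are single if $q,r$ are not, and
neither is single if $q,r$ are. By the symmetry in $x,y,z$,
\[
H=\{x,y,z\}\qquad\text{or}\qquad H=\{f,p,q,r\}.
\]

The six vectors $x,y,z,p,q,r$ do not all occur. Otherwise choose a chord for
each. The chords $x$ and $p$ are disjoint, and the other four cross both, so
these four have no end on the two arcs between $x$ and $p$. A chord $e$
crosses $p$ but not $x$, so it has an end on one of these arcs. The same
applies to $y,q$ and to $z,r$. The six arcs are disjoint, so $e$ would have
three ends.

Up to permuting $x,y,z$ we are left with the following.
\begin{itemize}
\item[III.] $H=\{x,y,z\}$. At most two of $p,q,r$ occur, and at least one
does by connectedness. There are \textbf{four} choices of double vectors:
$ep$, $epf$, $epq$, $epqf$.

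\item[IV.] $H=\{f,p,q,r\}$. At most two of $x,y,z$ occur. There are
\textbf{three} choices of double vectors: $e$, $ex$, $exy$.
\end{itemize}

\noindent
\textbf{Case 3: $\dim V_+=2$.} Let $V_+=\{0,a,b,c\}$ and $V_-=\{0,x,y,z\}$.
By \eqref{sum}, all or none of the non-zero vectors of $V_\pm$ are single;
put $\eta_\pm=1$ or $0$ accordingly. Let
\[
\alpha=a\cdot b,\qquad \beta=x\cdot y,\qquad
\delta=(a\cdot x)(b\cdot y)+(a\cdot y)(b\cdot x).
\]
So $\delta$ is the determinant of the pairing between $V_+$ and $V_-$. If
$a,b,c$ are single, they contribute
$(u\cdot a)(v\cdot b)+(u\cdot b)(v\cdot a)$ to the left side of \eqref{key},
and similarly for $x,y,z$. We evaluate \eqref{key} at $(a,b)$ and at $(x,y)$,
and use that the Pfaffian of a non-degenerate form is not zero. This gives
\[
\eta_+\alpha+\eta_-\delta=\alpha,\qquad
\eta_+\delta+\eta_-\beta=\beta,\qquad
\alpha\beta+\delta=1 .
\]
\begin{itemize}
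\item[V.] $\delta=0$. Then $\alpha=\beta=\eta_+=\eta_-=1$, and all six
vectors are single. By connectedness the pairing between $V_+$ and $V_-$ is
not zero, so it has rank 1. We may name the vectors so that $c\perp V_-$ and
$z\perp V_+$. Then $a,b$ are linked with $x,y$, and there is \textbf{one}
graph.
\end{itemize}
If $\delta=1$, then $\alpha\beta=0$. Exchanging the colours if necessary, we
have $\beta=0$, whence $\eta_+=0$ and $\eta_-=\alpha$. The pairing is
non-degenerate, so we may name the vectors so that
$a\cdot x=b\cdot y=c\cdot z=0$ and the other six mixed products are $1$.
\begin{itemize}
\item[VI.] $\delta=1$, $\alpha=1$. Then $H=\{x,y,z\}$, and the double vectors
span $V_+$. Up to symmetry there are \textbf{two} choices: $ab$, $abc$.

\item[VII.] $\delta=1$, $\alpha=0$. Then $H=\varnothing$, and the pairs with
product $1$ form the hexagon $a,y,c,x,b,z$. The double vectors form a
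connected part of it with at least four vertices. Up to isomorphism there are
\textbf{three} choices: $aycx$, $aycxb$, $aycxbz$.
\end{itemize}

We have found $7+4+4+3+1+2+3=24$ graphs. They are the intersection graphs of
the rows of table \ref{tab}, in the order in which we listed them. To make
this visible, each crossing in the table is named by its vector, with a
capital for the second crossing of a double vector. One reads off that two
letters alternate in a word exactly when their vectors have product $1$. For
example, the letters between the two \w{p}'s in the word of $9_{38}$ are
\w{aqQb}, and $a,b,q$ are the occurring vectors which have product $1$ with
$p=a+b$.
\end{proof}

\section{From the intersection graph to the knot}\label{S5}

\begin{defi}
Let the word of a chord diagram be $XUYW$, where $XY$ and $UW$ have no common
letter. (Some of the four words may be empty.) A \emph{mutation} replaces the
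pair $(X,Y)$ by $(Y,X)$, by $(X^{-1},Y^{-1})$ or by $(Y^{-1},X^{-1})$.
\end{defi}

Up to rotation and reversal, mutating $(U,W)$ gives the same three words as
mutating $(X,Y)$. Here are the two results we quote. The first was formulated
by Chmutov and Lando, and is implicit in \cite{Bo,GSH}. The second is the
fact underlying the Dowker code.

\begin{theo}[{\cite[theorem 2]{CL}}]\label{thCL}
Two chord diagrams with isomorphic intersection graphs are related by a
sequence of mutations.
\end{theo}

\begin{theo}[\cite{DT}]\label{thDT}
A prime knot shadow is determined by its Gau\ss{} word up to a homeomorphism
of $S^2$, possibly reversing orientation.
\end{theo}

In genus 2, one side of any mutation is so small that it is symmetric up to
flypes.

\begin{lemma}\label{mut}
Every mutation of the Gau\ss{} word of a generator of genus 2 can be achieved
by type B flypes.
\end{lemma}

\begin{proof}
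Let $I$ and $J$ be the sets of letters of $XY$ and of $UW$. We may assume
that both are non-empty. Call a letter \emph{long} if it occurs in two of the
words $X,U,Y,W$, and \emph{short} otherwise. A letter of $I$ and a letter of
$J$ are linked exactly when both are long. By connectedness both sets contain
long letters, and the pairing between the spans $\langle I\rangle$ and
$\langle J\rangle$ in $V$ has rank 1. Hence
\[
\dim\langle I\rangle\le1+\dim\langle J\rangle^\perp=5-\dim\langle J\rangle .
\]
Exchanging the roles of $I$ and $J$ if necessary, we have
$\dim\langle I\rangle\le2$.

Two letters of $I$ with different vectors are linked. Otherwise the form
would vanish on the plane $\langle I\rangle$, and the non-zero vector of this
plane orthogonal to $J$ would be orthogonal to all of $V$. Letters with equal
vectors are of course unlinked.

Fix a long letter $j\in J$. A letter $i\in I$ is long exactly when
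$i\cdot j=1$. So the long letters of $I$ have at most two different vectors,
and the short ones all have the same vector, different from these. The short
letters of $I$ are thus unlinked with each other and linked with all its long
letters. This means that
\[
X=S\,X_0\,S^{-1},\qquad Y=T\,Y_0\,T^{-1},
\]
where $S,T$ consist of short letters and $X_0,Y_0$ of long ones. Two long
letters appear in the same order in $X_0$ and $Y_0$ exactly when their
vectors differ. In particular, no letter of $X_0$ lies between two letters of
the other vector. Hence
\[
X_0=MN,\qquad Y_0=M^{-1}N^{-1},
\]
where $M$ and $N$ each collect the letters of one vector, and $N$ may be
empty. If $N$ is not empty, then $M$ and $N$ have the same length. Indeed,
both lengths are 1 or 2, and they have the same parity because every letter
is linked with an even number of others.

It follows that exchanging $X_0$ and $Y_0$, or reversing both, only renames
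letters. So up to renaming, the mutation either does nothing or exchanges $S$
and $T$. It is therefore enough to be able to move an outermost short letter
$t$ from one of $X,Y$ to the other, say
\[
tX't\;U\;Y\;W\quad\longrightarrow\quad X'\;U\;tYt\;W .
\]
The strands $X'$ and $Y$ cross each other, and so do $U$ and $W$. Each of
these two pairs is thus a connected part of the shadow. Shrinking both parts
to points leaves, together with $t$, a triangle with doubled sides. So the
shadow is a closed chain of $t$ and two tangles. The strands between $t$ and
the tangle $(X',Y)$ are the beginning and the end of $X'$. The flype of this
tangle is therefore of type B, and it makes the required move.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By lemma \ref{reduce}, after type B flypes the shadow of $D$ arises by $\bt$
moves from a generator $D_0$ of genus 2. By proposition \ref{graphs}, $D_0$
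has the same intersection graph as the tabulated diagram $D_K$ of one of the
24 knots $K$. By theorem \ref{thCL}, their Gau\ss{} words are related by
mutations. Type B flypes take generators of genus 2 to generators of genus 2,
so lemma \ref{mut} applies to each of these mutations in turn. Thus $D_0$ can
be flyped into a shadow with the Gau\ss{} word of $D_K$. By theorem
\ref{thDT}, this is the shadow of $D_K$, or of $D_K$ turned over.

Flypes preserve the knot type and the property of being alternating. Undoing
the last sequence of flypes, we see that $D_0$ is the shadow of an
alternating diagram of $K$. Applied to this diagram, the $\bt$ moves restore
the shadow of the flyped $D$, and crossing changes then restore its
crossings.
\end{proof}

From the list we also recover the two extremal values found in \cite{St2}.

\begin{corr}
A generator of genus 2 has at most 13 crossings, and these have at most 9
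different vectors. Both values are attained by $13_{4233}$. \qed
\end{corr}

\section{Questions}\label{S6}

Lemma \ref{matrix} and equation \eqref{key} hold in every genus. For genus 3,
the computation in \cite{St2} gives 4017 generating knots, too many to list
by hand. In genus 2, however, the single vectors together with the splitting
of $V$ sort the generators into only seven families.

\begin{question}
Does equation \eqref{key} sort the generators of genus 3 into few enough
families to describe them without a computer?
\end{question}

\end{document}
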